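\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Volumes of simplices in high codimension]{On the critical dimension for volumes of simplices in high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{simplices, volumes, Hausdorff dimension, Falconer's problem, Lenz configuration}
\subjclass[2020]{28A75, 28A78, 28A80}

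\begin{abstract}
We construct compact subsets of $\R^d$ of Hausdorff dimension at least $\lfloor d/(k+1)\rfloor-k$ whose $k$-simplices have a zero-dimensional set of volumes. Conversely, we prove that the volume set has positive Hausdorff dimension, with an explicit lower bound, for every Borel set of dimension larger than $\max\{k-1,\,d/(k+1)+k/2\}$. The critical dimension for this property is therefore $d/(k+1)+O(k)$. In particular, for $k\ge2$ and large $d$, the lattice exponent $d/(2k)$ is not the threshold for the volume set to have positive Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

Many problems in geometric measure theory ask how large a set must be before its finite configurations are forced to be varied. The model is Falconer's distance problem. Falconer \cite{Falconer} used neighbourhoods of lattices to build sets in $\R^d$ of dimension $d/2$ with a null set of distances. By a recent theorem of OpenAI \cite{OpenAI} (see also \cite{ILLLR}), no set of larger dimension has this property. For distances, then, lattices give the right exponent.

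Here we study the corresponding question for the set of volumes
\[
\Vol_k(E)=\big\{\Vol_k(x_0,\dots,x_k):\ x_i\in E\big\},\qquad E\subset\R^d,\quad 2\le k\le d.
\]
Let $\lambda_k(d)$ be the supremum of $\hdim(E)$ over Borel sets for which $\Vol_k(E)$ is Lebesgue null. Let $\sigma_k(d)$ be the supremum over those for which $\hdim(\Vol_k(E))=0$. A $(k-1)$-plane shows that $k-1\le\sigma_k(d)\le\lambda_k(d)$.

Shmerkin and Yavicoli \cite{SY} proved that $\lambda_d(d)=d-1$. Their Theorem 1.1 states that $\lambda_k(d)=k-1$ for all $d\ge k$, but Gaitan Montejo and Palsson \cite{GP} observed that the proof requires $d=k$, and established the statement for $d\le 2k-2$. Borges, Foster, Iosevich, Ou and Palsson \cite{BFIOP} then showed that
\begin{equation}\label{eq:known}
\max\Big\{k-1,\frac{d}{2k}\Big\}\le\lambda_k(d)\le\max\Big\{k-1,\frac{d-k+2}{2}\Big\}.
\end{equation}
The term $d/(2k)$ comes from Falconer's lattice sets, since the squared volume is a polynomial of degree $2k$. By analogy with distances, one might expect it to be the true threshold when $d$ is large.

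Our first result shows that this expectation fails for every $k\ge2$.

\begin{theorem}\label{Thm:Example}
Suppose that $m:=\lfloor d/(k+1)\rfloor-k\ge1$. Then there is a compact set $E\subset\R^d$ with $\hdim(E)\ge m$ such that
\[
\hdim(\Vol_j(E))=0\qquad\text{for all }1\le j\le k.
\]
\end{theorem}

Our second result shows that this is optimal up to an additive error which is independent of $d$.

\begin{theorem}\label{Thm:Dimension}
Let $2\le k\le d$ and $D=d+\binom k2$. Let $E\subset\R^d$ be a Borel set with $\hdim(E)>k-1$ and
\[
\e:=\frac{\hdim(E)}{D}-\frac1{k+1}>0.
\]
Then
\[
\hdim(\Vol_k(E))\ge\frac{\e}{100\,(k+1)^2\log(4/\e)}.
\]
\end{theorem}

The bound depends on $d$ only through $\e$. For example, all Borel sets of dimension $0.34\,d$, with $d$ large, determine a set of triangle areas whose dimension exceeds one absolute positive constant. Together, the two theorems locate $\sigma_k(d)$.

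\begin{corollary}\label{Coro:Threshold}
For all $2\le k\le d$,
\[
\max\Big\{k-1,\Big\lfloor\frac d{k+1}\Big\rfloor-k\Big\}\le\sigma_k(d)\le\max\Big\{k-1,\frac{d+\binom k2}{k+1}\Big\}.
\]
In particular, $\lfloor d/3\rfloor-2\le\sigma_2(d)\le(d+1)/3$. Moreover, $\sigma_k(d)=k-1$ if $d\le(k-1)(k+2)/2$, while $\sigma_k(d)\ge k$ if $d\ge2k(k+1)$.
\end{corollary}

Both theorems rest on Lenz's configuration from discrete geometry, described in \cite{Erdos}. If $k+1$ concentric spheres lie in mutually orthogonal subspaces, then all simplices with one vertex on each sphere are congruent. For Theorem \ref{Thm:Example} we arrange for every tuple of distinct points of $E$ to lie extremely close to a configuration of this kind, at infinitely many scales. For Theorem \ref{Thm:Dimension} we show that when one volume is very popular, large parts of the $k+1$ vertex sets must be nearly orthogonal to each other. Once $(k+1)\hdim(E)>D$, there is no room for this.

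We do not determine $\lambda_k(d)$. Theorem \ref{Thm:Example} raises the lower bound in \eqref{eq:known}, asymptotically in $d$, by the factor $2k/(k+1)$, but Theorem \ref{Thm:Dimension} does not give positive measure. We discuss this in Section \ref{sec:measure}.

We close the introduction with some related work. Nonempty interior for volume sets is studied in \cite{PP}. The scheme of treating one tuple of balls at a time, along rapidly decreasing scales, goes back to the pattern avoidance constructions of Keleti \cite{Keleti} and M\'ath\'e \cite{Mathe}. The sampling argument in Section \ref{sec:dimension} is a form of dependent random choice \cite{FoxSudakov}, and the choice of scales there is a simple instance of the multiscale method of \cite{KeletiShmerkin}. The reduction to a minimal variety in Lemma \ref{Lem:Generic} follows the reduction to a minimal affine subspace in \cite{GP,BFIOP}.

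\section{Large sets with few volumes: proof of Theorem \ref{Thm:Example}}

\subsection{Preliminaries}

We write $K(\rho)$ for the closed $\rho$-neighbourhood of a set $K$. Throughout this section $w=\lfloor d/(k+1)\rfloor$, so that $m=w-k$. For a finite signed measure $\mu$ on $\R^d$, put
\[
\|\mu\|^2=\sum_{n\ge1}n^{-2}\,2^{-n(d-m)}\int_{|\xi|\le2^n}|\widehat\mu(\xi)|^2\,d\xi .
\]
This is a weighted $L^2$ norm of $\widehat\mu$. We use two standard facts about compactly supported positive measures; see \cite[Chapter 3]{MattilaFourier}.

First, if $\mu\ne0$ and $\|\mu\|<\infty$, then the energy $I_s(\mu)=c\int|\widehat\mu(\xi)|^2|\xi|^{s-d}d\xi$ is finite for all $0<s<m$. Hence $\hdim(\spt\mu)\ge m$.

Second, the inequality $\int_{|\xi|\le R}|\widehat\mu|^2\le C_dR^d\int\mu(B(x,1/R))\,d\mu(x)$ shows that
\begin{equation}\label{eq:norm-bound}
\|\mu\|^2\le C_d\,A\,\mu(\R^d)\quad\text{if }\mu(B(x,r))\le Ar^m\text{ for all $x$ and all }r\le1.
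\end{equation}

The next lemma moves a measure onto finitely many level sets of a polynomial map at an arbitrarily small cost.

\begin{lemma}\label{Lem:Fibres}
Let $P\subset\R^d$ be an affine subspace of dimension $p$, and let $f:P\to\R^q$ be a polynomial map, where $p-q\ge m$. Let $\mu$ be a finite positive measure with compact support in $P$ and $\|\mu\|<\infty$. Then for every $\rho>0$ there is a positive measure $\nu$ of the same mass such that
\[
\|\nu-\mu\|<\rho,\qquad\spt\nu\subset P\cap(\spt\mu)(\rho),\qquad f(\spt\nu)\text{ is finite}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu\ne0$. It is enough to make the mass of $\nu$ arbitrarily close to that of $\mu$, since we can then multiply $\nu$ by a constant close to $1$.

Convolve $\mu$ with a smooth, compactly supported approximate identity on the direction space of $P$. By dominated convergence, the result tends to $\mu$ in norm. We may therefore assume that $\mu$ has a bounded density on $P$.

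Let $\ell\le q$ be the largest rank of the derivative of $f$. If $\ell=0$ there is nothing to prove. Otherwise, the set where the rank is $\ell$ is open and has full measure in $P$. By the rank theorem, it is covered by charts $\Phi$ onto bounded open boxes $J\times J'\subset\R^\ell\times\R^{p-\ell}$ such that $f\circ\Phi^{-1}(a,b)$ depends only on $a$. Up to a set of arbitrarily small measure, $\spt\mu$ is a finite disjoint union of compact sets, each contained in one chart. The discarded part has small norm by \eqref{eq:norm-bound}. So we may assume that $\mu$ is supported on one such compact set $K$.

Let $h$ be a bounded Borel density of $\Phi_*\mu$ that vanishes outside $\Phi(K)$, and put
\[
\mu_a=|J|\,\Phi^{-1}_*\big(\delta_a\times h(a,b)\,db\big),\qquad a\in J.
\]
Each $\mu_a$ is supported in the intersection of $K$ with one level set of $f$. If $a$ is uniform in $J$, then the expectation of $\mu_a$ is $\mu$. Since $\Phi$ is bi-Lipschitz on $K$ and $p-\ell\ge m$, the masses of the $\mu_a$ are uniformly bounded, and by \eqref{eq:norm-bound} so are their norms.

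Take $a_1,\dots,a_N$ independent and uniform in $J$, and let $\nu=N^{-1}\sum_l\mu_{a_l}$. Computing the variance of $\widehat\nu(\xi)$ for each $\xi$ gives $\mathbb E\|\nu-\mu\|^2=O(1/N)$. The mass of $\nu$ also has variance $O(1/N)$. For large $N$, some realization of $\nu$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Example}}

Let
\[
\Delta(x_0,\dots,x_k)=\big(|x_i-x_j|^2\big)_{i<j}.
\]
Let $\mathbf B=(B_0,\dots,B_k)$ be a tuple of pairwise disjoint closed balls, and let $\eta>0$. We call a compact set $K$ \emph{$(\mathbf B,\eta)$-thin} if $\Delta\big(\prod_i(K\cap B_i)\big)$ is covered by finitely many open balls $U_l$ with $\sum_l(\diam U_l)^\eta<\eta$. By compactness, if $K$ is $(\mathbf B,\eta)$-thin, then so is $K(\rho)$ for all small $\rho$.

\begin{proposition}\label{Prop:Step}
Let $\mu$ be a compactly supported probability measure with $\|\mu\|<\infty$. Given $\mathbf B$, $\eta$ and $\rho>0$, there is a probability measure $\nu$ such that $\|\nu-\mu\|<\rho$, $\spt\nu\subset(\spt\mu)(\rho)$, and $\spt\nu$ is $(\mathbf B,\eta)$-thin.
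\end{proposition}

\begin{proof}
Choose open balls $B_i'\supset B_i$ with disjoint closures, and write $\mu=\mu'+\sum_i\mu|_{B_i'}$. The support of $\mu'$ misses every $B_i$, and we leave $\mu'$ unchanged. We modify the other summands by finitely many applications of Lemma \ref{Lem:Fibres}. We choose the errors so that their sum is less than $\rho$ and less than the distance between any two of the $B_i'$. In particular, only the $i$-th summand can ever have support meeting $B_i$.

Fix mutually orthogonal subspaces $W_0,\dots,W_k$ of dimension $w$. Apply Lemma \ref{Lem:Fibres} to $\mu|_{B_i'}$, with $P=\R^d$ and $f$ the orthogonal projection onto $W_i^\perp$. This replaces $\mu|_{B_i'}$ by a sum $\sum_{P\in\mathcal P_i}\mu_P$, where $\mathcal P_i$ is a finite family of translates of $W_i$ and $\mu_P$ is supported in $P$. By the construction in the lemma, each $\mu_P$ has finite norm.

We now go through the tuples $\mathbf P=(P_0,\dots,P_k)\in\prod_i\mathcal P_i$ one at a time. Let $M$ be their number. Write $P_i=c_i+W_i$. If $x_i\in P_i$, $x_j\in P_j$ and $i\ne j$, then $x_i-c_i$ is orthogonal to $x_j-c_j$, and so
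\begin{equation}\label{eq:lenz}
|x_i-x_j|^2=|x_i-c_j|^2+|x_j-c_i|^2-|c_i-c_j|^2.
\end{equation}
For each $i$, apply Lemma \ref{Lem:Fibres} to the current measure $\mu_{P_i}$ and the map
\[
f_i:P_i\to\R^k,\qquad f_i(x)=\big(|x-c_j|^2\big)_{j\ne i}.
\]
This is allowed because $w-k=m$. We keep the name $\mu_{P_i}$ for the new measure. It is still supported in $P_i$, so the list of tuples to be treated does not grow.

By \eqref{eq:lenz}, the set $\Delta(\prod_i\spt\mu_{P_i})$ is now finite. Cover it by finitely many open balls whose diameters, raised to the power $\eta$, sum to less than $\eta/M$. We take all later errors so small that these balls continue to cover $\Delta(\prod_i\spt\mu_{P_i})$.

After all $M$ tuples have been treated, the measure $\nu=\mu'+\sum_i\sum_{P\in\mathcal P_i}\mu_P$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Example}]
Let $(\mathbf B_n,\eta_n)_{n\ge1}$ list all pairs in which the balls have rational centres and radii and $\eta_n$ is a positive rational. Let $\mu_0$ be normalized Lebesgue measure on the unit ball, and let $K_0$ be the closed concentric ball of radius $2$.

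Using Proposition \ref{Prop:Step}, we inductively choose probability measures $\mu_n$ and compact sets $K_n\subset K_{n-1}$ such that
\[
\|\mu_n-\mu_{n-1}\|<2^{-n},\qquad\spt\mu_n\subset\operatorname{int}K_n,\qquad K_n\text{ is $(\mathbf B_n,\eta_n)$-thin}.
\]
Here $K_n$ is a sufficiently small closed neighbourhood of $\spt\mu_n$. Put $E=\bigcap_nK_n$. Any weak limit point $\mu$ of $(\mu_n)$ is a probability measure on $E$, and $\|\mu\|\le\|\mu_0\|+1$ by Fatou's lemma. Thus $\hdim(E)\ge m$.

For every rational tuple $\mathbf B$, the set $E$ is $(\mathbf B,\eta)$-thin for arbitrarily small $\eta$. Hence $\Delta(\prod_i(E\cap B_i))$ has Hausdorff dimension zero. Taking a countable union, the values of $\Delta$ on tuples of distinct points of $E$ form a set of dimension zero.

Finally, let $j\le k$. Since $E$ is infinite, any $j+1$ distinct points of $E$ extend to a tuple $x$ of $k+1$ distinct points of $E$. The square of their $j$-volume is a fixed polynomial in $\Delta(x)$, by the Cayley--Menger formula. Tuples with a repeated point contribute only the value $0$. It follows that $\hdim(\Vol_j(E))=0$.
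\end{proof}

\section{A dimension bound: proof of Theorem \ref{Thm:Dimension}}\label{sec:dimension}

\subsection{Preliminaries}

Put $F=\log\Vol_k$. This is a smooth function on the set of affinely independent tuples $x=(x_0,\dots,x_k)$. For such a tuple, let $V$ be the direction space of its affine span, and let $u^\perp$ denote the projection of $u\in\R^d$ onto $V^\perp$.

Let $g_0,\dots,g_k\in V$ be the gradients of the barycentric coordinates. They sum to zero, and any $k$ of them form a basis of $V$. We set $\tau_{ij}=g_i\cdot g_j$ and, for $i\ne j$,
\[
H_{ij}(u,v)=\tau_{ij}\,u^\perp\cdot v^\perp-(g_j\cdot u)(g_i\cdot v).
\]
We call $x$ \emph{oblique} if it is affinely independent and $\tau_{ij}\ne0$ for all $i\ne j$. This means that the simplex has no right dihedral angle.

\begin{lemma}\label{Lem:Hessian}
For $i\ne j$, the form $H_{ij}$ is the mixed second derivative of $F$ with respect to $x_i$ and $x_j$. If $x$ is oblique, there is a linear map $T:(\R^d)^{k+1}\to\R^D$ such that
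\begin{equation}\label{eq:coercive}
|u|^2\le C\Big(|Tu|^2+\sum_{i<j}|H_{ij}(u_i,u_j)|\Big)\qquad\text{for all }u=(u_0,\dots,u_k).
\end{equation}
Both $C$ and the norm of $T$ are bounded on compact sets of oblique tuples.
\end{lemma}

\begin{proof}
The affine map sending each $x_i$ to $x_i+u_i$ has linear part $v\mapsto v+\sum_i(g_i\cdot v)u_i$ on $V$. Write this as $I+A+A'$, where $A$ takes values in $V$ and $A'$ in $V^\perp$. Then
\begin{align*}
F(x+u)-F(x)&=\tfrac12\log\det\big((I+A)^*(I+A)+A'^*A'\big)\\
&=\tr A-\tfrac12\tr A^2+\tfrac12\tr(A'^*A')+O(|u|^3).
\end{align*}
Since $\tr A^2=\sum_{i,j}(g_j\cdot u_i)(g_i\cdot u_j)$ and $\tr(A'^*A')=\sum_{i,j}\tau_{ij}\,u_i^\perp\cdot u_j^\perp$, the first claim follows.

For the second claim, write $a_{ij}=g_j\cdot u_i$ and define
\[
Tu=\Big(\sum_iu_i^\perp,\ \big(|\tau_{ij}|^{-1/2}(a_{ij}-\sgn(\tau_{ij})\,a_{ji})\big)_{i<j}\Big).
\]
The target space has dimension $d-k+\binom{k+1}2=D$. Expanding the squares gives
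\[
|Tu|^2=\sum_i\Big(|u_i^\perp|^2+\sum_{j\ne i}\frac{a_{ij}^2}{|\tau_{ij}|}\Big)+2\sum_{i<j}\frac{H_{ij}(u_i,u_j)}{\tau_{ij}}.
\]
As $(g_j)_{j\ne i}$ is a basis of $V$, the $i$-th bracket is comparable to $|u_i|^2$, locally uniformly in $x$.
\end{proof}

\begin{lemma}\label{Lem:Generic}
If a Borel probability measure $\mu$ on $\R^d$ gives zero mass to every $(k-1)$-plane, then $(\spt\mu)^{k+1}$ contains an oblique tuple.
\end{lemma}

\begin{proof}
By the descending chain condition, there is a real algebraic set $Z$ that is minimal among those of positive measure. Replace $\mu$ by its normalized restriction to $Z$. Every polynomial now either vanishes on $Z$ or is nonzero $\mu$-almost everywhere. Applying this to one variable at a time, every polynomial on $(\R^d)^{k+1}$ either vanishes on $Z^{k+1}$ or is nonzero $\mu^{k+1}$-almost everywhere.

The polynomial $\Vol_k^2$ does not vanish identically on $Z^{k+1}$, because $Z$ lies in no $(k-1)$-plane. The matrix $(\tau_{ij})_{i,j\ge1}$ is the inverse of the Gram matrix of the vectors $x_i-x_0$, so each $\Vol_k^2\,\tau_{ij}$ is also a polynomial. Suppose that it vanishes on $Z^{k+1}$ for one pair $i\ne j$. Permuting the vertices, the same holds for all such pairs. This is impossible at an affinely independent tuple, where $\sum_j\tau_{0j}=0$ and $\tau_{00}>0$. Hence $\mu^{k+1}$-almost every tuple is oblique.
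\end{proof}

For points $y_1,\dots,y_n\in\R^d$, define
\[
\mathcal K(y_1,\dots,y_n)=\Big\{\sum_lc_ly_l:\ \sum_lc_l=1,\ |c_l|\le1\Big\}.
\]

\begin{lemma}\label{Lem:Hull}
If $y_0,\dots,y_n$ are independent, identically distributed points of $\R^d$, then
\[
\mathbb P\big(y_0\notin\mathcal K(y_1,\dots,y_n)\big)\le\frac{d+1}{n+1}.
\]
\end{lemma}

\begin{proof}
Given any $n+1$ points, choose among them the vertices of a full-dimensional simplex of largest volume in their affine span. By Cramer's rule, all the points have barycentric coordinates in $[-1,1]$ with respect to this simplex. So there are at most $d+1$ indices $l$ for which $y_l\notin\mathcal K((y_{l'})_{l'\ne l})$. The claim follows by symmetry.
\end{proof}

We also need notation for sections. If $L\subset(\R^d)^{k+1}$ is a Borel set, let $L_i(x)$ be the set of $z\in\R^d$ such that replacing $x_i$ by $z$ in $x$ gives a tuple in $L$. For a product $\nu=\nu_0\times\dots\times\nu_k$ of probability measures and any $q>0$, Fubini's theorem gives
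\begin{equation}\label{eq:sections}
\nu\{x\in L:\ \nu_i(L_i(x))<q\}\le q.
\end{equation}

\subsection{A sublevel set estimate at one scale}

Fix a product of closed balls $\Omega=B_0\times\dots\times B_k$ consisting of oblique tuples. In this subsection, the constants $C$ depend only on $\Omega$, $d$ and $k$. Put
\[
N=7(k+1)^3D.
\]
The fact that $N$ is linear in $D$ is what makes the bound in Theorem \ref{Thm:Dimension} uniform in $d$.

\begin{proposition}\label{Prop:OneScale}
Let $r=4^{-j}$ with $j\in\mathbb N$. For $0\le i\le k$, let $\nu_i$ be a probability measure whose support lies in $B_i$ and has diameter at most $\sqrt d\,r$. Let $A_i\subset\spt\nu_i$ be a Borel set such that $\nu_i(A_i\cap Q)\le\theta_i$ for every dyadic cube $Q$ of side $r^{3/2}$. Write $\nu=\prod_i\nu_i$. Then for every $t\in\R$, the set
\[
L=\Big\{x\in\prod_iA_i:\ |F(x)-t|\le r^3\Big\}
\]
satisfies
\[
\nu(L)^N\le C\,r^{-D/2}\,\theta_0\cdots\theta_k.
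\]
\end{proposition}

\begin{proof}
We may assume that $p=\nu(L)>0$. Put
\[
q=\frac{p}{4(k+1)},\qquad n=4(k+1)(d+1),\qquad N_0=(k+1)n+1.
\]

\emph{Step 1: sampling.} Choose $x$ at random according to $p^{-1}\nu|_L$. Given $x$, choose points $y_{i,l}$ independently for $0\le i\le k$ and $1\le l\le n$, where $y_{i,l}$ is distributed according to the normalized restriction of $\nu_i$ to $L_i(x)$.

Conditionally on $(x_j)_{j\ne i}$, the points $x_i,y_{i,1},\dots,y_{i,n}$ are independent and identically distributed. By Lemma \ref{Lem:Hull}, the probability that $x_i\notin\mathcal K(y_{i,1},\dots,y_{i,n})$ is at most $1/(4(k+1))$. By \eqref{eq:sections}, the same bound holds for the probability that $\nu_i(L_i(x))<q$. So with probability at least $1/2$, none of these $2(k+1)$ events occurs.

On that event, the density of $(x,y)$ with respect to $\nu\times\prod_i\nu_i^{\,n}$ is at most $p^{-1}q^{-(k+1)n}$. By Fubini's theorem, we can therefore fix the points $y_{i,l}$ so that the set
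\[
S=\big\{x\in L:\ x_i\in\mathcal K(y_{i,1},\dots,y_{i,n})\text{ and }y_{i,l}\in L_i(x)\text{ for all }i,l\big\}
\]
satisfies
\[
\nu(S)\ge\tfrac12\,p\,q^{(k+1)n}=2(k+1)\,q^{N_0}.
\]
Applying \eqref{eq:sections} to $S$, we find a tuple $x\in S$ all of whose sections $Z_i=S_i(x)$ satisfy
\begin{equation}\label{eq:large-sections}
\nu_i(Z_i)\ge q^{N_0}.
\end{equation}
Note that $Z_i\subset A_i\cap\mathcal K(y_{i,1},\dots,y_{i,n})$. From now on, $H_{ij}$ and $T$ are evaluated at this tuple $x$.

\emph{Step 2: near orthogonality.} Let $i\ne j$, let $z_j,z_j'\in Z_j$, and let $1\le l\le n$. Consider the four tuples obtained from $x$ by replacing $x_i$ with $y_{i,l}$ or $y_{i,1}$, and $x_j$ with $z_j$ or $z_j'$. By the definition of $S$, all four belong to $L$. The alternating sum of the values of $F$ at these tuples is thus at most $4r^3$ in absolute value.

These tuples lie in the convex set $\Omega$, within distance $Cr$ of $x$. By Taylor's theorem and Lemma \ref{Lem:Hessian},
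\[
|H_{ij}(y_{i,l}-y_{i,1},\,z_j-z_j')|\le Cr^3.
\]
If $z_i,z_i'\in Z_i$, then $z_i-z_i'$ is a linear combination of the $n$ vectors $y_{i,l}-y_{i,1}$ with coefficients in $[-2,2]$. Hence
\begin{equation}\label{eq:orthogonal}
|H_{ij}(z_i-z_i',\,z_j-z_j')|\le Cr^3.
\end{equation}

\emph{Step 3: counting.} Let $Z=\prod_iZ_i$. By \eqref{eq:coercive} and \eqref{eq:orthogonal},
\[
|z-z'|^2\le C\big(|Tz-Tz'|^2+r^3\big)\qquad\text{for all }z,z'\in Z.
\]
For a large enough constant $C'$, the map $T$ therefore sends any $C'r^{3/2}$-separated subset of $Z$ injectively onto an $r^{3/2}$-separated subset of $T(Z)$. Since $T(Z)\subset\R^D$ has diameter at most $Cr$, such a subset has at most $Cr^{-D/2}$ elements.

It follows that $Z$ meets at most $Cr^{-D/2}$ dyadic cubes of side $r^{3/2}$ in $(\R^d)^{k+1}$. The part of $Z$ in each of them has $\nu$-measure at most $\prod_i\theta_i$. Together with \eqref{eq:large-sections}, this gives
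\[
q^{(k+1)N_0}\le\nu(Z)\le Cr^{-D/2}\prod_i\theta_i.
\]
Finally, $(k+1)N_0=4(k+1)^3(d+1)+k+1\le N$ because $D\ge d\ge2$. Since $p\le1$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Dimension}}

\begin{proof}[Proof of Theorem \ref{Thm:Dimension}]
Fix $s$ with $\max\{k-1,D/(k+1)\}<s<\hdim(E)$. By continuity, it is enough to prove the bound with $\e=s/D-1/(k+1)\in(0,1)$.

Frostman's lemma \cite[Theorem 8.8]{MattilaGeometry} provides a probability measure $\mu$ with compact support in $E$ such that $\mu(B(x,r))\le Cr^s$. It vanishes on $(k-1)$-planes. By Lemma \ref{Lem:Generic}, there are closed balls $B_i$ of positive measure whose product $\Omega$ consists of oblique tuples. Let $\mu_i$ be the normalized restriction of $\mu$ to $B_i$, and put $\omega=\prod_i\mu_i$. From now on, constants may also depend on $\mu$ and $s$.

We will show that, for all $t\in\R$ and $0<\delta<1$,
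\begin{equation}\label{eq:goal}
\omega\{|F-t|\le\delta\}\le C\delta^{\eta},\qquad\eta=\frac{\e}{100(k+1)^2\log(4/\e)}.
\end{equation}
The theorem then follows by applying the mass distribution principle to $F_*\omega$.

Set
\[
\Gamma=(k+1)D\e,\qquad M=\Big\lceil\frac{\log(4/\e)}{\log(3/2)}\Big\rceil.
\]
Then $(k+1)s=D+\Gamma$ and $M\le3.2\log(4/\e)$. For a large integer $J$, define
\[
r_n=2^{-2^{M-n}3^nJ}\quad(0\le n\le M),\qquad\rho=r_M,\qquad\delta=\rho^2.
\]
Thus $r_{n+1}=r_n^{3/2}$ and $\delta\le r_n^3$ for $n<M$. As $J$ varies, the values of $\delta$ form a geometric progression, so it suffices to prove \eqref{eq:goal} for these values.

Let $m_n(x)$ be the $\omega$-measure of the dyadic cube of side $r_n$ containing $x\in(\R^d)^{k+1}$. The Frostman bound gives $m_M(x)\le C\rho^{D+\Gamma}$. Since $(2/3)^M\le\e/4$, the number of cubes of side $r_0$ meeting $\Omega$ is at most $Cr_0^{-(k+1)d}\le C\rho^{-\Gamma/4}$. Consequently,
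\begin{equation}\label{eq:light}
\omega\{x:\ m_0(x)<\rho^{\Gamma/2}\}\le C\rho^{\Gamma/4}.
\end{equation}

Note that $\prod_{n<M}r_n^{1/2}=\rho/r_0\ge\rho$. For almost every $x$ outside the set in \eqref{eq:light}, we thus have
\[
\prod_{n=0}^{M-1}\frac{m_{n+1}(x)}{m_n(x)}\,r_n^{-D/2}\le\frac{m_M(x)}{m_0(x)}\,\rho^{-D}\le C\rho^{\Gamma/2}.
\]
So $x$ belongs, for some $n<M$, to the set
\[
X_n=\Big\{x:\ \frac{m_{n+1}(x)}{m_n(x)}\le\Theta_n\Big\},\qquad\Theta_n=C\,r_n^{D/2}\rho^{\Gamma/(2M)}.
\]
We have $\Theta_n<1$ once $J$ is large.

Fix $n<M$ and a dyadic cube $Q=\prod_iQ_i$ of side $r_n$ with $\omega(Q)>0$. Let $\nu_i$ be the normalized restriction of $\mu_i$ to $Q_i$, and let $\nu=\prod_i\nu_i$. Let $\phi_i(z)$ be the $\nu_i$-measure of the dyadic cube of side $r_{n+1}$ containing $z$. Then $\prod_i\phi_i(x_i)\le\Theta_n$ on $X_n\cap Q$.

We split $X_n\cap Q$, up to a null set, according to the values of the integers
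\[
b_i=\min\big\{\lfloor-\log_2\phi_i(x_i)\rfloor,\ \lceil-\log_2\Theta_n\rceil\big\},\qquad0\le i\le k.
\]
There are at most $C\log^{k+1}(1/\rho)$ classes, and in each of them $\prod_i2^{-b_i}\le2^{k+1}\Theta_n$. For each class, apply Proposition \ref{Prop:OneScale} with
\[
r=r_n,\qquad\theta_i=2^{-b_i},\qquad A_i=\{z\in\spt\nu_i:\ \phi_i(z)\le\theta_i\}.
\]
Summing over the classes, we obtain
\[
\nu\big(X_n\cap\{|F-t|\le\delta\}\big)\le C\log^{k+1}(1/\rho)\,\rho^{\Gamma/(2MN)}.
\]
Now multiply by $\omega(Q)$, sum over $Q$ and $n$, and add \eqref{eq:light}. This gives
\[
\omega\{|F-t|\le\delta\}\le C\log^{k+1}(1/\delta)\,\delta^{\Gamma/(4MN)}.
\]
The exponent is
\[
\frac{\Gamma}{4MN}=\frac{\e}{28(k+1)^2M}\ge\frac{\e}{90(k+1)^2\log(4/\e)}>\eta.
\]
This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Remarks on the positive measure problem}\label{sec:measure}

Theorem \ref{Thm:Example} and \eqref{eq:known} show that, for fixed $k\ge2$,
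\[
\frac1{k+1}\le\liminf_{d\to\infty}\frac{\lambda_k(d)}d\le\limsup_{d\to\infty}\frac{\lambda_k(d)}d\le\frac12.
\]
Corollary \ref{Coro:Threshold} gives $\sigma_k(d)/d\to1/(k+1)$. The exponents $d/(k+1)$ and $d/(2k)$ agree exactly when $k=1$, which explains why the distance problem does not distinguish the two obstructions to leading order. We expect the orthogonal obstruction to be the dominant one for positive measure as well.

\begin{conjecture}
For $2\le k\le d$, we have $\lambda_k(d)=d/(k+1)+O(k)$.
\end{conjecture}

The argument of Section \ref{sec:dimension} does not reach this conjecture. Each sample point in Proposition \ref{Prop:OneScale} costs a factor comparable to $\nu(L)$, and the number of samples is proportional to $d$. The estimate is therefore useful only when a single level set carries mass at least $\delta^\eta$ with $\eta$ small. To prove positive measure, one would have to treat level sets of mass close to $\delta$.

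\end{document}
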